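\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\TT}[1]{\vec T_{#1}}
\newcommand{\CC}[1]{\vec C_{#1}}
\newcommand{\D}[1]{\mathcal D_{#1}}
\DeclareMathOperator{\exo}{ex_o}
\DeclareMathOperator{\tr}{tr}
\let\epsilon\varepsilon

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Nearly polynomial compressibility of oriented graphs\\ with bounded out-degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressibility of an acyclic oriented graph determines its Tur\'an density. Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk showed that, if the Erd\H os--Hajnal conjecture holds, then for graphs of bounded out-degree it is polynomial in the order $p$ of a longest directed path. The known unconditional bounds have the form $2^{(\log p)^{2-o(1)}}$. We prove the unconditional bound $2^{(\log p)^{1+o(1)}}$ for every fixed out-degree. It follows from a new result of Erd\H os--Hajnal type: an $n$-vertex tournament that avoids a fixed poset tournament has a transitive subtournament of order $2^{(\log n)^{1-o(1)}}$. For out-degree two, we also lower the known bound from $O(p^4)$ to $O(p^2)$ and show that no linear bound holds.
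\end{abstract}

\section{Introduction}

By the Erd\H os--Stone theorem, the chromatic number of a graph $H$ determines, up to $o(n^2)$, how many edges an $n$-vertex graph can have without containing $H$. For \emph{oriented graphs}, that is, orientations of simple graphs, the corresponding parameter was identified by Valadkhan~\cite{Val}. Write $\exo(n,H)$ for the largest number of arcs in an $n$-vertex oriented graph with no subgraph isomorphic to $H$.

\begin{definition}
The \emph{compressibility} $\tau(H)$ of an acyclic oriented graph $H$ is the least $n$ such that $H$ has a homomorphism to every tournament on $n$ vertices.
\end{definition}

\begin{theorem}[Valadkhan \cite{Val}]
If $H$ is an acyclic oriented graph with at least one arc, then
\[\exo(n,H)=\left(1-\frac1{\tau(H)-1}\right)\binom n2+o(n^2).\]
\end{theorem}

Let $p=p(H)$ be the number of vertices of a longest directed path in $H$. Always $\tau(H)\ge p$, and $\tau(H)$ can be exponential in $p$. Lyu~\cite{Lyu} recently showed that this happens even for graphs of arbitrarily large girth. Bounding the out-degree changes the picture. Let $\D k$ be the family of acyclic oriented graphs with out-degree at most $k$. Grzesik, Jaworska, Kielak, Novik and \'Slusarczyk~\cite{GJKNS} proved that $\tau(H)=O(p^4)$ on $\D2$, and that $\tau(H)$ is polynomial in $p$ on every $\D k$ provided that the Erd\H os--Hajnal conjecture is true. In its tournament form~\cite{APS}, this conjecture says that excluding any fixed subtournament forces a transitive subtournament of polynomial order.

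Without the conjecture, an argument of Fox, He and Wigderson~\cite{FHW} gives $\tau(H)\le (kp)^{O(k\log p)}$, see~\cite[Section~3]{GJKNS}. Combining the reduction in~\cite{GJKNS} with the general Erd\H os--Hajnal bound of Buci\'c, Nguyen, Scott and Seymour~\cite{BNSS} gives $2^{O_k((\log p)^2/\log\log p)}$. To our knowledge, nothing better was known for any $k\ge3$.

We prove that, for every fixed $k$ and all $H\in\D k$,
\[\tau(H)\le 2^{(\log p)^{1+o(1)}}\]
(Theorem~\ref{thm:main}). The exponent $1$ cannot be lowered, since $\tau(H)\ge p$. We deduce this from a nearly polynomial Erd\H os--Hajnal bound for all poset tournaments (Theorem~\ref{thm:poset}). For $k=2$ we show that $\tau(H)=O(p^2)$ (Theorem~\ref{thm:two}) and that $\tau(H)$ can be of order at least $p\log p/\log\log p$ (Theorem~\ref{thm:twolower}). Only a linear lower bound was found in~\cite{GJKNS}. We do not obtain a polynomial bound for $k\ge3$. We show, however, that such bounds for all $k$ are equivalent to a special case of the Erd\H os--Hajnal conjecture (Proposition~\ref{prop:power} and the discussion after it).

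\section{Notation and basic properties}

All logarithms are binary. We write $u\to v$ if $uv$ is an arc, and $N^+(v)$ and $N^-(v)$ for the out- and in-neighborhood of $v$. The transitive tournament on $p$ vertices is $\TT p$, the cyclic triangle is $\CC3$, and $\tr(T)$ is the largest order of a transitive subtournament of $T$. The composition $S\odot T$ arises from $S$ by substituting a copy of $T$ for each vertex. A tournament is \emph{$R$-free} if it has no subtournament isomorphic to $R$.

A vertex $v$ \emph{dominates} a set $X$ if $X\subseteq N^+(v)$. A nonempty tournament is \emph{$k$-paradoxical} if each set of at most $k$ of its vertices is dominated. A \emph{$k$-chain of length $p$} in $T$ is a sequence of nonempty vertex sets $A_1\subseteq\dots\subseteq A_p$ such that, for $i<p$, each set of at most $k$ vertices of $A_i$ is dominated by a vertex of $A_{i+1}$. Let $\lambda_k(T)$ be the supremum of the lengths of $k$-chains in $T$. Clearly $\lambda_k(T)\ge\tr(T)$, and $\lambda_k(T)=\infty$ if $T$ has a $k$-paradoxical subtournament.

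Define $H_{k,p}\in\D k$ in $p$ rounds. Start with one vertex. In each later round, for every nonempty set $X$ of at most $k$ vertices from earlier rounds, add a vertex with out-neighborhood $X$. Then $p(H_{k,p})=p$. The following observation is implicit in~\cite{GJKNS}.

\begin{observation}\label{obs:chain}
If $\lambda_k(T)\ge p$, then every $H\in\D k$ with $p(H)\le p$ has a homomorphism to $T$. If $\lambda_k(T)<p$, then $\tau(H_{k,p})>|V(T)|$.
\end{observation}

\begin{proof}
Given a chain, for $i=1,\dots,p$ in turn, map into $A_i$ the vertices $v$ of $H$ for which a longest path starting at $v$ has $i$ vertices. For $i>1$, the out-neighbors of such a vertex are already mapped into $A_{i-1}$, so a suitable image exists. Conversely, under a homomorphism from $H_{k,p}$ to $T$, the images of the first $i$ rounds, for $i=1,\dots,p$, form a $k$-chain.
\end{proof}

An \emph{ordered poset} is a finite set with a strict partial order $\prec$ and a linear order $<$ extending it. For an ordered poset $P$, the \emph{poset tournament} $R_P$ has vertex set $P$, and for $u<v$ it has the arc $v\to u$ if $u\prec v$ and the arc $u\to v$ otherwise. These tournaments were introduced by Chudnovsky, Kim, Liu, Seymour and Thomass\'e~\cite{CKLST}, who showed that their domination number is unbounded. We include a proof of this fact.

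\begin{proposition}[\cite{CKLST}]\label{prop:paradox}
For every $k\ge1$ there is a $k$-paradoxical poset tournament.
\end{proposition}

\begin{proof}
Put $b=k+k^2+\dots+k^k$. We build $P$ in layers $L_0<L_1<\dots<L_k$, each linearly ordered in an arbitrary way. For every set $X$ of at most $k$ elements from the layers before $L_j$, including the empty set, $L_j$ contains a group of $kb+1$ elements. Each of them lies above exactly the elements of $X$ and the elements below those. By induction on the layer, every element has at most $b$ elements below it.

Let $Y$ be a set of at most $k$ elements. Some layer $L_j$ misses $Y$. Let $X$ be the part of $Y$ in earlier layers. The group of $X$ in $L_j$ has an element that is below no element of $Y$, and this element dominates $Y$ in $R_P$.
\end{proof}

\section{Oriented graphs with bounded out-degree}

Our main result is the following.

\begin{theorem}\label{thm:main}
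For every $k\ge1$ and $\epsilon>0$ there is a constant $C$ such that every $H\in\D k$ with $p(H)\ge2$ satisfies
\[\tau(H)\le 2^{C(\log p(H))^{1+\epsilon}}.\]
\end{theorem}

By Observation~\ref{obs:chain} and Proposition~\ref{prop:paradox}, it is an immediate consequence of the next theorem.

\begin{theorem}\label{thm:poset}
For every poset tournament $R$ and every $\epsilon>0$ there is a constant $C$ such that, for all $p\ge2$, every tournament on at least $2^{C(\log p)^{1+\epsilon}}$ vertices contains $R$ or $\TT p$.
\end{theorem}

Nguyen, Scott and Seymour~\cite{NSS5} proved a bound of this strength for graphs with an excluded induced path. From their work and from~\cite{BNSS} we borrow the strategy of finding long sequences of large sets with few backward arcs, and of improving such sequences repeatedly. The new ingredient is the way in which $R$ is found when no improvement is possible. We first show that it suffices to control only some of the arcs of $R$. We then obtain those arcs by a random embedding.

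\begin{definition}
For an element $j$ of an ordered poset $Q$, let
\[D(j)=\{i: i\prec j\},\qquad E(j)=\{i<j: D(i)\subseteq D(j)\}.\]
Note that $D(j)\subseteq E(j)$. A \emph{$Q$-frame} in a tournament is a family $(v_j)_{j\in Q}$ of vertices, not necessarily distinct, such that $v_j\to v_i$ for $i\in D(j)$, and $v_i\to v_j$ for $i\in E(j)\setminus D(j)$.
\end{definition}

The pairs on which a frame imposes no condition are handled by the Ramsey theorem for ordered posets. Here a \emph{copy} of an ordered poset is a subset on which the two orders induce an isomorphic structure.

\begin{theorem}[Ne\v set\v ril and R\"odl \cite{NR}; Paoli, Trotter and Walker \cite{PTW}]\label{thm:NR}
For all ordered posets $F$ and $A$ and every $r\ge1$ there is an ordered poset $B$ with the following property. In every $r$-coloring of the copies of $F$ in $B$, there is a copy of $A$ in which all copies of $F$ have the same color.
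\end{theorem}

\begin{lemma}\label{lem:ramsey}
For every ordered poset $P$ there is an ordered poset $Q$ such that every tournament with a $Q$-frame contains $R_P$.
\end{lemma}

\begin{proof}
Let the elements of $P$ be $1<\dots<h$. By enlarging $P$, we may assume that it has a comparable pair. Let $A$ have the elements
\[x_1<y_1<\dots<x_h<y_h<x'_h<y'_h<\dots<x'_1<y'_1\]
and exactly the following relations: $x_i\prec y_i$ and $x'_i\prec y'_i$ for all $i$, and
\[x_i,y_i\prec x_j,y_j\quad\text{and}\quad x'_j\prec x'_i,y'_i\qquad\text{whenever $i\prec j$ in $P$.}\]
This is an ordered poset. Let $F$ have four elements $x<y<z<w$ whose only relations are $x\prec y$ and $z\prec w$. Take $B$ from Theorem~\ref{thm:NR} with $r=3$.

Let $Q$ consist of the pairs $(x,y)$ with $x\prec y$ in $B$. Order them lexicographically, and put $(x,y)\prec(z,w)$ if $y\prec z$. This is again an ordered poset. If $x\prec z$, then $(x,y)\in E((z,w))$. Hence a $Q$-frame $v$ satisfies
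\begin{equation}\label{eq:frame}
\text{if $x\prec z$, then }\
\begin{cases} v(z,w)\to v(x,y)&\text{when } y\prec z,\\ v(x,y)\to v(z,w)&\text{otherwise.}\end{cases}
\end{equation}

Color a copy $x<y<z<w$ of $F$ red if $v(x,y)\to v(z,w)$, blue if $v(z,w)\to v(x,y)$, and green if these two vertices coincide. Fix a monochromatic copy of $A$, and put $u_i=v(x_i,y_i)$ and $u'_i=v(x'_i,y'_i)$. If $i\prec j$ in $P$, then \eqref{eq:frame} gives $u_j\to u_i$ and $u'_j\to u'_i$. The color is therefore not green, for otherwise every $u_i$ would equal $u'_1$.

If $i<j$ are incomparable in $P$, then $x_i<y_i<x_j<y_j$ and $x'_j<y'_j<x'_i<y'_i$ are copies of $F$. In the red case we get $u_i\to u_j$, so $u_1,\dots,u_h$ induce $R_P$. In the blue case we get $u'_i\to u'_j$, so $u'_1,\dots,u'_h$ induce $R_P$.
\end{proof}

We construct frames from the following objects.

\begin{definition}
A \emph{$(\delta,\theta,\eta,m)$-cutting pair} in a vertex set $U$ consists of a set $W\subseteq U$ and a probability measure $\nu$ on $U\setminus W$ such that
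\begin{itemize}
\item[(a)] $\nu(N^+(w))\le\delta$ for every $w\in W$, and
\item[(b)] $\nu\big(\{v:|N^-(v)\cap B|\ge\eta|B|\}\big)\ge\theta$ for every $B\subseteq W$ with $|B|\ge m$.
\end{itemize}
\end{definition}

We will have $\delta$ much smaller than $\theta$. Thus a random vertex is very unlikely to have a given in-neighbor in $W$, yet it has a fair chance of having many in-neighbors in a given large subset of $W$.

\begin{lemma}\label{lem:frame}
Let $Q$ be an ordered poset with elements $1<\dots<q$, and let $T$ be a tournament on $n$ vertices. Let $\theta,\eta\in(0,1]$, let $M,\delta_1,\dots,\delta_q>0$, and let $N_1,\dots,N_q$ be positive integers. Assume that
\begin{itemize}
\item[(i)] for every $j$ and every $U\subseteq V(T)$ there are at most $N_j$ $(\delta_j,\theta,\eta,M)$-cutting pairs in $U$ whose sets $W$ cover all but at most $M$ vertices of $U$;
\item[(ii)] $n\prod_{j=1}^q\frac{\eta}{2N_j}\ge2M$;
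\item[(iii)] $\delta_i\,\theta^{-q}\prod_{l>i}N_l<q^{-2}$ for every $i$.
\end{itemize}
Then $T$ has a $Q$-frame.
\end{lemma}

\begin{proof}
For each $j$ and $U$, fix a list of pairs as in (i). Extend it to length exactly $N_j$ by void pairs, in which $W=\emptyset$ and $\nu$ is concentrated on a dummy vertex with no neighbors. We consider sequences $a_1,v_1,\dots,a_q,v_q$ built as follows. At step $j$, put
\[U_j=\bigcap_{i\in E(j)}W_i\ \cap\bigcap_{i\in D(j)}N^-(v_i),\]
where an empty intersection means $V(T)$. Choose an index $a_j\in\{1,\dots,N_j\}$, let $(W_j,\nu_j)$ be the $a_j$-th pair on the list for $j$ and $U_j$, and choose $v_j$ in the support of $\nu_j$. We compare two ways of making these choices.

In the \emph{free process}, the indices are fixed in advance and $v_j$ is drawn from $\nu_j$. For fixed indices, the pair $(W_j,\nu_j)$ is a function of $(v_i)_{i\in D(j)}$. This follows by induction on $j$, because $D(i)\subseteq D(j)$ for all $i\in E(j)$.

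In the \emph{guided process}, we maintain the sets $B_0=V(T)$ and $B_j=B_{j-1}\cap W_j\cap N^-(v_j)$, with
\begin{equation}\label{eq:deep}
|B_j|\ge n\prod_{i\le j}\frac{\eta}{2N_i}\ge 2M.
\end{equation}
Since $B_{j-1}\subseteq U_j$, by (i) there is an index for which $|B_{j-1}\cap W_j|\ge|B_{j-1}|/(2N_j)$. Let $a_j$ be the least such index. By (ii), the set $B_{j-1}\cap W_j$ has at least $M$ elements. Draw $v_j$ from $\nu_j$ conditioned on having at least $\eta|B_{j-1}\cap W_j|$ in-neighbors in this set. By (b), the condition has probability at least $\theta$. This preserves \eqref{eq:deep}, and no void pair is ever used.

Fix $j$ and $i\in E(j)\setminus D(j)$. We bound the probability that $v_j\to v_i$ in the guided process, conditioned on any initial segment $a_1,v_1,\dots,v_{i-1},a_i$. This segment determines $W_i$ and $\nu_i$.

First continue the segment by the free process with arbitrary fixed indices $a_{i+1},\dots,a_q$. The set $D(j)\cup\{j\}$ is closed downwards under $\prec$ and does not contain $i$. So the remaining vertices indexed by this set can be drawn without reference to $v_i$, and $v_j$ is independent of $v_i$. Moreover, $v_j$ is either the dummy vertex or lies in $U_j\subseteq W_i$. By (a), the probability that $v_j\to v_i$ is at most $\delta_i$.

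In the guided process, each particular continuation $v_i,a_{i+1},\dots,a_q,v_q$ has probability at most $\theta^{-q}\prod_{l\ge i}\nu_l(v_l)$. This is $\theta^{-q}$ times its probability in the free process with the same indices. Summing over all choices of $a_{i+1},\dots,a_q$, we find that $v_j\to v_i$ has probability at most $\delta_i\theta^{-q}\prod_{l>i}N_l<q^{-2}$.

Consequently, the guided process has an outcome in which none of these events occurs. For $i\in E(j)\setminus D(j)$ we have $v_j\in W_i$ and $v_i\notin W_i$, so the two vertices are distinct and $v_i\to v_j$. For $i\in D(j)$ we have $v_j\in U_j\subseteq N^-(v_i)$. Thus the outcome is a $Q$-frame.
\end{proof}

Next we explain where cutting pairs come from. A \emph{blockade} is a sequence $(B_1,\dots,B_\ell)$ of disjoint nonempty vertex sets, called \emph{blocks}. Its \emph{length} is $\ell$ and its \emph{width} is $\min_i|B_i|$. It is
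\begin{itemize}
\item \emph{$x$-in-sparse} if for all $i<j$ every vertex of $B_i$ has at most $x|B_j|$ in-neighbors in $B_j$;
\item \emph{$x$-out-sparse} if for all $i<j$ every vertex of $B_j$ has at most $x|B_i|$ out-neighbors in $B_i$.
\end{itemize}
Both properties survive the deletion of blocks. The next lemma will be applied with $\eta$ much smaller than $\delta$. It says that a blockade either contains a cutting pair or can be made much sparser without losing length.

\begin{lemma}\label{lem:dichotomy}
Let $(U_1,\dots,U_\ell)$ be a $(\delta/2)$-out-sparse blockade of width at least $w$, where $w\ge2m>0$, and let $\eta>0$. Then its union contains either a $(\delta,1/(2\ell^2),\eta,m)$-cutting pair with $|W|\ge w/2$, or an $\eta$-in-sparse blockade of length $\ell$ and width at least $m$.
\end{lemma}

\begin{proof}
Assume that there is no such cutting pair. Start with $U_i'=U_i$, and treat $j=\ell,\ell-1,\dots,2$ in turn. Each round will remove at most $|U_i|/(2\ell)$ vertices from each $U'_i$, so $|U'_i|\ge|U_i|/2$ throughout.

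In round $j$, let $W=U'_j$, and let $\nu$ be the average of the uniform measures on $U'_1,\dots,U'_{j-1}$. Condition (a) holds, so (b) fails. That is, there is $B_j\subseteq U'_j$ with $|B_j|\ge m$ such that the set $X$ of vertices with at least $\eta|B_j|$ in-neighbors in $B_j$ has $\nu(X)<1/(2\ell^2)$. Then $|X\cap U'_i|\le|U_i|/(2\ell)$ for every $i<j$, and we remove $X$ from these sets. After the last round put $B_1=U'_1$. The blockade $(B_1,\dots,B_\ell)$ is as required.
\end{proof}

For the rest of this section, fix a poset tournament $R=R_P$ with $h\ge2$ vertices. Fix also an ordered poset $Q$ given by Lemma~\ref{lem:ramsey}, with $q$ elements. Thus $R$-free tournaments have no $Q$-frame.

\begin{definition}
A number $\gamma\in[0,1)$ is \emph{admissible} if there is $C\ge1$ such that, for every $t\ge C$, every $R$-free tournament on $n\ge2^{Ct}$ vertices has a $2^{-t}$-in-sparse blockade of length at least $2^{t^\gamma}$ and width at least $2^{-Ct}n$.
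\end{definition}

The starting point is the greedy embedding argument of Erd\H os and Hajnal~\cite{EH}.

\begin{lemma}\label{lem:base}
The number $0$ is admissible.
\end{lemma}

\begin{proof}
Put $x=2^{-t-1}$ and take disjoint sets $V_1,\dots,V_h$ of size $\lfloor n/h\rfloor$. For $i=1,2,\dots$, try to choose $v_i\in V_i$ so that, for each $j>i$, at least $x|V_j|$ vertices of $V_j$ are joined to $v_i$ in the direction that $R$ prescribes for the pair $i,j$. Then replace each $V_j$ by the set of these vertices. Since the tournament is $R$-free, this fails for some $i<h$, and at least $|V_i|/h$ vertices of $V_i$ fail for the same $j$.

We obtain disjoint sets $B_1,B_2$ of size at least $x^hn/(2h^2)$ which, suitably named, have at most $x|B_1||B_2|$ arcs from $B_2$ to $B_1$. Removing at most half of $B_1$ leaves a $2x$-in-sparse blockade of length $2$.
\end{proof}

Longer blockades can be obtained by iteration, at a cost in width.

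\begin{lemma}\label{lem:iterate}
If $\gamma$ is admissible, then there is an integer $K$ with the following property. Let $s\ge K$ be an integer, let $t\ge s$, and put $c=K(t+st^{1-\gamma})$. Then every $R$-free tournament on $n\ge2^c$ vertices has a $2^{-t}$-out-sparse blockade of length $2^s$ and width at least $2^{-c}n$.
\end{lemma}

\begin{proof}
Let $C$ witness that $\gamma$ is admissible, and let $K=\lceil10C\rceil$. Put
\[a=\min\{s,\lfloor t^\gamma\rfloor\},\qquad d=\lceil s/a\rceil,\qquad w=2^{-4Ct-1}.\]
Then $s\le ad\le2s$ and $d\le1+2s/t^\gamma$, and hence $w^d\ge2^{-c}$. It suffices to prove the following for $0\le i\le d$: every set $U$ with $|U|\ge w^{-i}$ contains a $2^{-t}$-out-sparse blockade of length $2^{ai}$ and width at least $w^i|U|$. This is trivial for $i=0$.

For $i\ge1$, admissibility with $4t$ in place of $t$ gives a $2^{-4t}$-in-sparse blockade $(U_1,\dots,U_{2^a})$ in $U$ of width at least $2w|U|$. We find a blockade inside each of $U_1,U_2,\dots$ in turn. Suppose that we have reached $U_j$, and let $B$ be one of the blocks found so far. At most $2^{-4t}|B||U_j|$ arcs go from $U_j$ to $B$. So at most $2^{-3t}|U_j|$ vertices of $U_j$ have more than $2^{-t}|B|$ out-neighbors in $B$. There are at most $2^{2s}\le2^{2t}$ choices of $B$, so removing all these vertices leaves at least $|U_j|/2\ge w|U|$ vertices. Apply the induction hypothesis to what is left. The concatenation of the $2^a$ blockades found in this way is as required.
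\end{proof}

We now put the pieces together.

\begin{lemma}\label{lem:improve}
If $\gamma$ is admissible, then so is $1/\beta$, where $\beta=\sum_{i=0}^q(1-\gamma)^i$.
\end{lemma}

\begin{proof}
Put $\alpha=1-\gamma$ and take $K$ from Lemma~\ref{lem:iterate}. Implicit constants below depend only on $K$, $q$ and $\gamma$. Let $t$ be large, and put
\[s=\lceil t^{1/\beta}\rceil,\qquad\theta=2^{-2s-1},\qquad\eta=2^{-t}.\]
For $j=q,q-1,\dots,1$, define
\[t_j=4qs+\sum_{l>j}\log N_l,\qquad c_j=K(t_j+st_j^{\alpha}),\qquad N_j=2^{\lceil c_j\rceil+s+1},\qquad\delta_j=2^{1-t_j}.\]
By downward induction on $j$,
\[t_j=O\big(s^{1+\alpha+\dots+\alpha^{q-j}}\big)\qquad\text{and}\qquad c_j=O\big(s^{1+\alpha+\dots+\alpha^{q-j+1}}\big).\]
In particular, $c_q\le\dots\le c_1=O(s^\beta)=O(t)$.

Let $T$ be an $R$-free tournament on $n$ vertices, and put
\[M=\frac n2\prod_{j=1}^q\frac\eta{2N_j},\qquad m=2^{-c_1-1}M.\]
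Then $m\ge2^{-C't}n$ for some constant $C'$. Assume that $n\ge2^{C't}$, so that $m\ge1$ and $M\ge2^{c_1}$. It suffices to find an $\eta$-in-sparse blockade of length $2^s$ and width at least $m$. Suppose that there is none. We verify the hypotheses of Lemma~\ref{lem:frame}.

Condition (ii) holds by the choice of $M$. Condition (iii) holds because
\[\delta_i\theta^{-q}\prod_{l>i}N_l=2^{1+q-2qs}<q^{-2}.\]
For (i), fix $j$ and a set $U$ with $|U|\ge M$. Lemma~\ref{lem:iterate}, applied with $s$ and $t_j$, gives a $(\delta_j/2)$-out-sparse blockade in $U$ of length $2^s$ and width at least $2^{-c_j}|U|\ge2m$. By Lemma~\ref{lem:dichotomy} and our assumption, $U$ has a $(\delta_j,\theta,\eta,m)$-cutting pair with $|W|\ge2^{-c_j-1}|U|$. Since $M\ge m$, it is also a $(\delta_j,\theta,\eta,M)$-cutting pair. Remove $W$ from $U$, and repeat as long as at least $M$ vertices remain. This takes at most $N_j$ rounds, because for large $t$ we have
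\[n\big(1-2^{-c_j-1}\big)^{N_j}\le n\exp(-2^s)<2^{-C't}n\le M.\]
So (i) holds as well, and $T$ has a $Q$-frame, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poset}]
The function $f(\gamma)=1/\sum_{i=0}^q(1-\gamma)^i$ is continuous on $[0,1]$ and satisfies $\gamma<f(\gamma)<1$ for $0\le\gamma<1$. Hence the sequence $0,f(0),f(f(0)),\dots$ tends to $1$. By Lemmas~\ref{lem:base} and~\ref{lem:improve}, all its terms are admissible.

Fix an admissible $\gamma\ge1-\epsilon$, and apply Lemma~\ref{lem:iterate} with $s=t=\max\{K,\lceil\log p\rceil\}$. Here $c=O((\log p)^{1+\epsilon})$, and every $R$-free tournament on at least $2^c$ vertices has a $(1/p)$-out-sparse blockade $(B_1,\dots,B_p)$. For $i=p,p-1,\dots,1$, choose $v_i\in B_i$ that is not an out-neighbor of any vertex chosen before. This is possible since at most $(p-1)|B_i|/p$ vertices are excluded. The chosen vertices induce $\TT p$.
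\end{proof}

\section{Out-degree two and lower bounds}

To improve the bound for $\D2$, we keep the deletion and flipping argument of~\cite{GJKNS} and replace its counting step by a result of Berger et al.~\cite{heroes}. A tournament $F$ is a \emph{hero} if there is a constant $K$ such that every $F$-free tournament can be partitioned into at most $K$ transitive subtournaments. They proved that a tournament is a hero whenever all its strong components are. Since $\CC3$ is clearly a hero, so is $\TT3\odot\CC3$.

\begin{theorem}\label{thm:two}
There is a constant $C$ such that $\tau(H)\le Cp(H)^2$ for every $H\in\D2$.
\end{theorem}

\begin{proof}
Let $p=p(H)$, let the integer $K$ witness that $\TT3\odot\CC3$ is a hero, and let $T$ have $2Kp^2$ vertices. By Observation~\ref{obs:chain}, it suffices to show that $\lambda_2(T)\ge p$. As $\CC3\odot\CC3$ is $2$-paradoxical, we may assume that $T$ contains neither $\CC3\odot\CC3$ nor $\TT p$.

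We claim that no subtournament has $Kp$ disjoint pairs that are undominated in it. Suppose otherwise. Between two such pairs there are four arcs, and each vertex sends at most one of them, hence exactly one. So if we pick one vertex from each pair, then replacing a picked vertex by its partner reverses all its arcs to the other picked vertices. The picked vertices contain no $\TT p$, so they contain $\TT3\odot\CC3$. Replacing all three vertices of the middle triangle yields $\CC3\odot\CC3$, a contradiction.

Put $A_p=V(T)$. Obtain $A_i$ from $A_{i+1}$ by deleting a maximal family of disjoint pairs undominated in $T[A_{i+1}]$. Then $|A_1|\ge2Kp\ge2$, and $A_1\subseteq\dots\subseteq A_p$ is a $2$-chain.
\end{proof}

For the lower bounds we use the following terminology. Consider a $k$-chain in a tournament $T$ whose vertices are partitioned into parts. The step from $A_r$ to $A_{r+1}$ is \emph{opening} if $A_{r+1}$ meets a part that $A_r$ misses. It \emph{advances} in a part $Z$ if $A_r\cap Z\ne\emptyset$ and each set of at most $k$ vertices of $A_r\cap Z$ is dominated by a vertex of $A_{r+1}\cap Z$. The steps advancing in $Z$ give a $k$-chain in $T[Z]$, so there are at most $\lambda_k(T[Z])-1$ of them. If a step is not opening, and one of the parts met by $A_r$ sends all arcs to the other parts met by $A_r$, then the step advances in that part.

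\begin{theorem}\label{thm:twolower}
For infinitely many $p$ we have $\tau(H_{2,p})\ge\dfrac{p\log p}{7\log\log p}$.
\end{theorem}

\begin{proof}
Fix an integer $t\ge2$ and put $\ell_d=2(t+1)^d-1$. We construct tournaments $S_d$ with $\lambda_2(S_d)\le\ell_d$ and $|V(S_d)|\ge dt^d$. Let $S_0$ be a single vertex. The parts of $S_{d+1}$ are copies $X_1,\dots,X_t$ of $S_d$ and copies $Y_1,\dots,Y_t$ of $\TT{\ell_d}$. For $i<j$, direct all arcs from $X_i$ to $X_j$ and from $Y_i$ to $Y_j$. Direct the arcs between $X_i$ and $Y_j$ towards $X_i$ if $i\le j$, and towards $Y_j$ otherwise. The bound on the order follows from $\ell_d\ge t^d$. Note that
\begin{equation}\label{eq:common}
N^-(x)\cap N^-(y)\subseteq Y_i\cup\dots\cup Y_j\qquad\text{for $x\in X_i$, $y\in Y_j$ and $i\le j$.}
\end{equation}

Consider a $2$-chain in $S_{d+1}$. Each non-opening step, say from $A_r$, advances in some part. This is clear if $A_r$ meets no $X_i$. Otherwise let $X_i$ be the first such part that it meets. If $A_r$ meets no $Y_j$ with $j\ge i$, then the step advances in $X_i$. If it does, take the least such $j$. Applying \eqref{eq:common} to a vertex of $A_r\cap X_i$ and the source of $A_r\cap Y_j$ shows that the step advances in $Y_j$.

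Once the chain meets both $X_i$ and $Y_i$ for some $i$, every further step advances in $Y_i$ by \eqref{eq:common}. So at most $\ell_d-1$ steps remain. Before that, the chain meets at most $t$ parts, so at most $t(\ell_d-1)$ steps advance. There are fewer than $2t$ opening steps. Hence the chain has length at most $2t+(t+1)(\ell_d-1)\le\ell_{d+1}$, as claimed.

Take $d=t$ and $p=6t^t>\ell_t$. Observation~\ref{obs:chain} gives $\tau(H_{2,p})>t^{t+1}=pt/6$, and $t=(1+o(1))\log p/\log\log p$.
\end{proof}

For larger out-degree we use iterated compositions, as Fox, He and Wigderson~\cite{FHW} did for oriented Ramsey numbers.

\begin{proposition}\label{prop:power}
Let $S$ be a tournament on $n\ge2$ vertices with no $k$-paradoxical subtournament. Then $\tau(H_{k+1,p})>n^d$ for every $d\ge1$ and $p=(n+1)\tr(S)^d$.
\end{proposition}

\begin{proof}
Every nonempty subtournament $S'$ of $S$ has an undominated set $X$ of at most $k$ vertices. Each vertex of $S'$ has an in-neighbor in $X$, except for the source of $S[X]$ if there is one. So if $S'$ has no source, we can add at most one vertex to $X$ so that all vertices of $S'$ have an in-neighbor in $X$.

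Consider a $(k+1)$-chain in $S\odot T$, with the copies of $T$ as parts. Take a non-opening step from $A_r$, and let $S'$ correspond to the parts met by $A_r$. If $S'$ had no source, then one vertex of $A_r$ from each part indexed by $X$ would give a set not dominated from $A_{r+1}$. Thus $S'$ has a source, and the step advances in the corresponding part. Since $S'$ only grows along the chain, these sources induce a transitive subtournament of $S$. There are fewer than $n$ opening steps, so
\[\lambda_{k+1}(S\odot T)\le n+\tr(S)\lambda_{k+1}(T).\]
As $\tr(S)\ge2$, induction shows that the $d$-fold composition $S^d$ satisfies $\lambda_{k+1}(S^d)+n\le(n+1)\tr(S)^d$. Now apply Observation~\ref{obs:chain}.
\end{proof}

Taking $S=\CC3$ and $k=2$ shows that the compressibility on $\D3$ can be of order at least $p^{\log3}$. More generally, suppose that $\tau(H)=O(p(H)^a)$ on $\D{k+1}$. Letting $d\to\infty$ gives $\tr(S)\ge|V(S)|^{1/a}$ for every tournament $S$ with no $k$-paradoxical subtournament. Conversely, by Observation~\ref{obs:chain}, such an inequality gives a polynomial bound on $\D k$. So the compressibility is polynomial on every $\D k$ if and only if, for every $k$, tournaments with no $k$-paradoxical subtournament have transitive subtournaments of polynomial order.

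\section{Concluding remarks}

It remains open whether the $\epsilon$ in Theorem~\ref{thm:main} can be removed, even for $k=3$. In our proof, the constant in the definition of admissibility grows with each application of Lemma~\ref{lem:improve}, and unboundedly many applications are needed as $\epsilon\to0$. For excluded paths, the nearly polynomial bound of~\cite{NSS5} was recently made polynomial by Nguyen~\cite{Ng} and by Huang, Zhou and Zhou~\cite{HZZ}. The analogous improvement of Theorem~\ref{thm:poset} would settle the question for all $k$.

\begin{problem}
Does every poset tournament satisfy the Erd\H os--Hajnal conjecture?
\end{problem}

For out-degree two, Theorems~\ref{thm:two} and~\ref{thm:twolower} leave a gap of almost a factor of $p$.

\begin{problem}
What is the infimum of the numbers $a$ such that $\tau(H)=O(p(H)^a)$ for $H\in\D2$?
\end{problem}

\end{document}
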